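\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}_1^+}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\df}{\overset{\mathrm{def}}{=}}
\DeclareMathOperator{\Gibbs}{Gibbs}
\DeclareMathOperator{\Parisi}{Parisi}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[A short proof for the perceptron GREM]{A short proof of the quenched large deviation principle and the Parisi formula for the perceptron GREM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quenched Sanov theorem of Bolthausen and Kistler for the perceptron version of the Generalized Random Energy Model. Each configuration is weighted by a truncated likelihood ratio, which reduces the analysis of pairs of configurations to one application of Fubini's theorem. The Parisi formula then follows from a single entropy identity and the existence of Lagrange multipliers.
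\end{abstract}

\maketitle

\section{Introduction}

The Parisi formula for the Sherrington--Kirkpatrick model, proved by Guerra \cite{Guerra} and Talagrand \cite{Talagrand}, expresses a free energy as an infimum, whereas the Gibbs variational principle leads one to expect a supremum. Bolthausen and Kistler \cite{BK} exhibited a model, a perceptron version of Derrida's GREM \cite{Derrida}, in which both formulas hold and are dual to each other. Their main result is a quenched large deviation principle for empirical measures.

Their proof counts the configurations whose empirical measure lies in a small ball. The variance of this count is controlled by a large deviation principle for pairs of correlated empirical measures, whose rate function has to be identified and then estimated uniformly on the ball. The later treatments by Kistler and Sebastiani \cite{KS} and by Sebastiani and Schmidt \cite{SS} take the same route.

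We show here that this work disappears if the count is replaced by a weighted sum. The mean of the sum is given by the law of large numbers, and the correlation of two summands is bounded in one line, (\ref{pair}) below. No large deviation principle for pairs is needed, nor conditional entropies and their semicontinuity, nor the lower bound in Sanov's theorem. The upper bound is the annealed bound for a penalized functional, so there is no covering by balls either. For the Parisi formula we need neither derivatives of the Parisi functional nor the block structure of its minimizer.

The weights are borrowed from elsewhere. Truncating a likelihood ratio on a typical set and bounding a variance is the usual proof of the soft covering lemma of information theory, see Wyner \cite{Wyner}, Han and Verd\'u \cite{HV}, and Cuff \cite{Cuff}. The version for two-level superposition codes, \cite[Corollary VII.8]{Cuff}, is the closest relative of our Lemma \ref{Le_lower}. Without the truncation, the weighted sum is an analogue of the additive martingale of a branching random walk \cite{Lyons}. We use no result from these papers. From \cite{BK} we keep the union bound at each level of the tree, the interpolation towards $\mu$ which makes the entropy constraints strict, and the measures $G_{\m}$ of Section \ref{Sect_dual}.

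\section{The perceptron GREM}

Fix a Polish space $S$, probability measures $\mu_1,\dots,\mu_n$ on $S$, and positive numbers $\gamma_1,\dots,\gamma_n$ with sum $1$. A configuration is a sequence of integers $\alpha=(\alpha_1,\dots,\alpha_n)$ with $1\le\alpha_k\le2^{\gamma_kN}$. Let $B_j$ be the number of possible initial segments $(\alpha_1,\dots,\alpha_j)$. Then
\begin{equation}\label{size}
2^{-n}\e^{Nb_j}\le B_j\le\e^{Nb_j},\qquad b_j\df(\gamma_1+\dots+\gamma_j)\log2 .
\end{equation}
The disorder consists of independent random variables $X^j_{\alpha_1,\dots,\alpha_j,i}$ with law $\mu_j$, where $1\le j\le n$ and $1\le i\le N$. Put
\[
X_{\alpha,i}\df\big(X^1_{\alpha_1,i},X^2_{\alpha_1,\alpha_2,i},\dots,X^n_{\alpha_1,\dots,\alpha_n,i}\big),\qquad
L_{N,\alpha}\df\frac1N\sum_{i=1}^N\delta_{X_{\alpha,i}} .
\]
For fixed $\alpha$, the $X_{\alpha,i}$ are i.i.d.\ with law $\mu\df\mu_1\otimes\dots\otimes\mu_n$. The empirical measure $L_{N,\alpha}$ lies in the space $\M(S^n)$ of probability measures on $S^n$, which carries the weak topology.

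\begin{definition}
The family $\{L_{N,\alpha}\}$ obeys a \textbf{quenched large deviation principle} (QLDP) with rate function $J:\M(S^n)\to[0,\infty]$ if $J$ has compact level sets and, for every bounded continuous $\Phi:\M(S^n)\to\mathbb{R}$,
\[
\lim_{N\to\infty}\frac1N\log\sum_\alpha\e^{N\Phi(L_{N,\alpha})}=\log2+\sup_\nu\,[\Phi(\nu)-J(\nu)]\qquad\text{almost surely.}
\]
\end{definition}

The relative entropy is $H(\nu\mid\rho)=\int\log\frac{d\nu}{d\rho}\,d\nu$ if $\nu\ll\rho$, and $\infty$ otherwise. With $\nu^{(j)}$ the marginal of $\nu\in\M(S^n)$ on the first $j$ coordinates, set
\[
h_j(\nu)\df H\big(\nu^{(j)}\mid\mu^{(j)}\big),\qquad
\cR\df\{\nu:h_j(\nu)\le b_j\text{ for }1\le j\le n\}.
\]
In particular $h_n(\nu)=H(\nu\mid\mu)$. Let $J=h_n$ on $\cR$, and $J=\infty$ elsewhere. The main theorem is \cite[Theorem 2.3]{BK}:

\begin{theorem}\label{Th_QLDP}
The empirical measures of the perceptron GREM obey a QLDP, and the rate function is $J$.
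\end{theorem}

We turn to linear functionals. For a bounded continuous $\phi:S^n\to\mathbb{R}$, let
\[
\Gibbs(\phi,\nu)\df\int\phi\,d\nu-h_n(\nu),\qquad J^*(\phi)\df\sup_{\nu\in\cR}\Gibbs(\phi,\nu).
\]
The choice $\Phi(\nu)=\int\phi\,d\nu$ in the theorem gives the free energy.

\begin{corollary}
Almost surely, $\frac1N\log\sum_\alpha\exp\big[\sum_{i=1}^N\phi(X_{\alpha,i})\big]\to\log2+J^*(\phi)$.
\end{corollary}

The dual formula is a minimization over the set $\Delta$ of all $\m=(m_1,\dots,m_n)$ with $0<m_1\le\dots\le m_n\le1$. Given $\m$, start from $\phi_n\df\phi$ and define, for $k=n,\dots,1$,
\begin{equation}\label{recursion}
\phi_{k-1}(x_1,\dots,x_{k-1})\df\frac1{m_k}\log\int\e^{m_k\phi_k(x_1,\dots,x_k)}\mu_k(dx_k).
\end{equation}
The recursion ends with a number $\phi_0$, and
\[
\Parisi(\m,\phi)\df\phi_0+\sum_{k=1}^n\frac{\gamma_k\log2}{m_k}-\log2 .
\]
The second result is \cite[Theorem 2.5]{BK}:

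\begin{theorem}\label{Th_Parisi}
For every bounded continuous $\phi:S^n\to\mathbb{R}$,
\[
J^*(\phi)=\min_{\m\in\Delta}\Parisi(\m,\phi).
\]
\end{theorem}

Both variational problems have unique solutions, see Proposition \ref{Pr_unique}.

We regard functions on $S^j$ as functions on $S^n$ of the first $j$ coordinates. All almost sure statements come from the first Borel--Cantelli lemma, so the joint law of the disorder for different $N$ is irrelevant.

\section{Proofs}

\subsection{The Gibbs principle: Proof of Theorem \ref{Th_QLDP}}

We use the following textbook facts, see \cite[Section 6.2 and Theorem 4.3.1]{DZ}. Let $\rho$ be a probability measure on a Polish space, and $L_N$ the empirical measure of $N$ independent samples from $\rho$. Then $L_N\to\rho$ in probability. The function $H(\cdot\mid\rho)$ is convex and nonnegative, vanishes only at $\rho$, and has compact level sets. For closed $A$ and bounded continuous $\Psi$, the upper bounds of Sanov and Varadhan state that
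\begin{align}
\limsup_{N\to\infty}\frac1N\log\PP[L_N\in A]&\le-\inf_{\nu\in A}H(\nu\mid\rho),\label{Sanov}\\
\limsup_{N\to\infty}\frac1N\log\E\,\e^{N\Psi(L_N)}&\le\sup_\nu\,[\Psi(\nu)-H(\nu\mid\rho)].\label{Varadhan}
\end{align}

Fix a bounded continuous $\Phi$, and write
\[
Z_N(\Phi)\df\frac1{B_n}\sum_\alpha\e^{N\Phi(L_{N,\alpha})}.
\]

\begin{lemma}\label{Le_lower}
If $h_j(\nu)<b_j$ for all $j$, then almost surely
\[
\liminf_{N\to\infty}\frac1N\log Z_N(\Phi)\ge\Phi(\nu)-h_n(\nu).
\]
\end{lemma}

\begin{proof}
Write $h_j=h_j(\nu)$, and take $\varepsilon>0$ with $h_j+\varepsilon<b_j$ for all $j$. The density $f_j\df d\nu^{(j)}/d\mu^{(j)}$ is obtained from $f_n$ by integrating out the last $n-j$ coordinates. Define the likelihood ratios $F_{j,\alpha}\df\prod_{i=1}^Nf_j(X_{\alpha,i})$, the event
\[
T_\alpha\df\big\{\Phi(L_{N,\alpha})\ge\Phi(\nu)-\varepsilon,\text{ and }F_{j,\alpha}\le\e^{N(h_j+\varepsilon)}\text{ for all }j\big\},
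\]
and
\[
w_\alpha\df F_{n,\alpha}\mathbf{1}_{T_\alpha},\qquad W_N\df\frac1{B_n}\sum_\alpha w_\alpha .
\]
Term by term we have $Z_N(\Phi)\ge\e^{N(\Phi(\nu)-h_n-2\varepsilon)}W_N$. Since $\varepsilon$ can be taken arbitrarily small, it suffices to show that $W_N\to1$ almost surely.

Under the probability measure $F_{n,\alpha}\,d\PP$, the variables $X_{\alpha,1},\dots,X_{\alpha,N}$ are i.i.d.\ with law $\nu$, and $\E w_\alpha$ is the probability of $T_\alpha$. As $\log f_j$ has the finite mean $h_j$ under $\nu$, and $\Phi$ is continuous, the law of large numbers gives $\E W_N=\E w_\alpha\to1$.

Next, let $j$ be the length of the longest common initial segment of two configurations $\alpha$ and $\beta$. If $j=0$, then $w_\alpha$ and $w_\beta$ are independent. If $1\le j\le n$, then the $X_{\beta,i}$ share their first $j$ coordinates with the $X_{\alpha,i}$, and their other coordinates are independent of $(X_{\alpha,i})_{i\le N}$. Integrating these out, we get
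\begin{equation}\label{pair}
\E[w_\alpha w_\beta]\le\E[w_\alpha F_{n,\beta}]=\E[w_\alpha F_{j,\alpha}]\le\e^{N(h_j+\varepsilon)},
\end{equation}
where the last step uses the definition of $T_\alpha$ and $\E w_\alpha\le1$. Such pairs form a fraction at most $1/B_j$ of all pairs, so
\[
\var W_N\le\sum_{j=1}^n\frac{\e^{N(h_j+\varepsilon)}}{B_j}.
\]
By (\ref{size}) this is summable in $N$. Chebyshev's inequality and Borel--Cantelli give $W_N-\E W_N\to0$ almost surely.
\end{proof}

For the upper bound, we measure the violation of the constraints by a continuous function. With $d$ the Prohorov metric, let
\[
\mathcal{K}_j\df\big\{\rho\in\M(S^j):H(\rho\mid\mu^{(j)})\le b_j\big\},\qquad
D(\nu)\df\max_{1\le j\le n}d\big(\nu^{(j)},\mathcal{K}_j\big).
\]
The function $D$ is bounded and continuous. The $\mathcal{K}_j$ being closed, it vanishes exactly on $\cR$.

\begin{lemma}\label{Le_upper}
Almost surely, $\max_\alpha D(L_{N,\alpha})\to0$.
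\end{lemma}

\begin{proof}
Fix $j$ and $\varepsilon>0$. The infimum of $H(\cdot\mid\mu^{(j)})$ over the closed set $A=\{\rho:d(\rho,\mathcal{K}_j)\ge\varepsilon\}$ is infinite or attained, so it is strictly larger than $b_j$. The marginal $L^{(j)}_{N,\alpha}$ depends on $\alpha$ only through $(\alpha_1,\dots,\alpha_j)$, for which there are at most $\e^{Nb_j}$ choices. By (\ref{Sanov}) and a union bound, the probability that one of these marginals lies in $A$ is exponentially small. Now apply Borel--Cantelli.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_QLDP}]
The set $\cR$ is closed, so $J$ inherits compact level sets from $h_n$. By (\ref{size}), it remains to show that $\frac1N\log Z_N(\Phi)$ converges almost surely to $p\df\sup_{\cR}(\Phi-h_n)$.

\textit{Step 1: the lower bound.} Let $\nu\in\cR$ and $\nu_s\df(1-s)\nu+s\mu$, where $0<s<1$. Convexity gives $h_j(\nu_s)\le(1-s)h_j(\nu)<b_j$. By Lemma \ref{Le_lower}, almost surely
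\[
\liminf_{N\to\infty}\frac1N\log Z_N(\Phi)\ge\Phi(\nu_s)-h_n(\nu).
\]
Since $\Phi(\nu_s)\to\Phi(\nu)$ as $s\to0$, we can choose $\nu$ and $s$ so that the right hand side is as close to $p$ as we like.

\textit{Step 2: the upper bound.} Let $c>p$. The set $\{\Phi-h_n\ge c\}$ is a closed subset of a level set of $h_n$, hence compact. It is disjoint from $\cR$, so $D$ is bounded away from $0$ on it. For a large enough constant $t>0$ we therefore have
\[
\Phi-tD-h_n\le c\qquad\text{on all of }\M(S^n).
\]
Almost surely, for large $N$,
\[
Z_N(\Phi)\le\e^{o(N)}Z_N(\Phi-tD)\le\e^{o(N)}N^2\,\E Z_N(\Phi-tD)\le\e^{Nc+o(N)}.
\]
The first inequality follows from Lemma \ref{Le_upper}, the second from Markov's inequality and Borel--Cantelli, and the third from (\ref{Varadhan}). Let $c\downarrow p$ along a sequence.
\end{proof}

\subsection{The dual formula: Proof of Theorem \ref{Th_Parisi}}\label{Sect_dual}

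The parameter $\m$ encodes the Lagrange multipliers of the constraints $h_j\le b_j$. With $m_{n+1}\df1$, the relations
\begin{equation}\label{multipliers}
\lambda_j=\frac1{m_j}-\frac1{m_{j+1}},\qquad\frac1{m_k}=1+\sum_{j=k}^n\lambda_j
\end{equation}
define a bijection between $\m\in\Delta$ and $\lambda\in[0,\infty)^n$. By (\ref{recursion}), the function $\e^{m_k(\phi_k-\phi_{k-1})}$ integrates to $1$ against $\mu_k(dx_k)$. Hence there is a probability measure $G_{\m}$ on $S^n$ whose marginals are given by
\begin{equation}\label{density}
\frac{dG_{\m}^{(j)}}{d\mu^{(j)}}=\exp\Big[\sum_{k=1}^jm_k(\phi_k-\phi_{k-1})\Big],\qquad1\le j\le n.
\end{equation}
The exponents are bounded, so all $h_j(G_{\m})$ are finite.

\begin{lemma}
Let $\m$ and $\lambda$ be related by (\ref{multipliers}). If all $h_j(\nu)$ are finite, then
\begin{multline}\label{identity}
\Parisi(\m,\phi)-\Gibbs(\phi,\nu)\\
=H(\nu\mid G_{\m})+\sum_{j=1}^n\lambda_jH\big(\nu^{(j)}\mid G_{\m}^{(j)}\big)+\sum_{j=1}^n\lambda_j\big(b_j-h_j(\nu)\big).
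\end{multline}
\end{lemma}

\begin{proof}
By (\ref{density}),
\[
H\big(\nu^{(j)}\mid G_{\m}^{(j)}\big)=h_j(\nu)-\sum_{k=1}^jm_k\int(\phi_k-\phi_{k-1})\,d\nu .
\]
Insert this into the right hand side of (\ref{identity}). The $k$-th integral gets the coefficient $-m_k(1+\sum_{j\ge k}\lambda_j)=-1$, so the integrals telescope, and we are left with
\[
h_n(\nu)-\int\phi\,d\nu+\phi_0+\sum_j\lambda_jb_j .
\]
This is the left hand side, because $\sum_j\lambda_jb_j=\sum_k(1/m_k-1)\gamma_k\log2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_Parisi}]
For $\nu\in\cR$, every term on the right of (\ref{identity}) is nonnegative. Thus $J^*(\phi)\le\Parisi(\m,\phi)$ for all $\m\in\Delta$.

For the converse we use the standard construction of Lagrange multipliers. The function
\[
v(a)\df\sup\{\Gibbs(\phi,\nu):h_j(\nu)\le a_j\text{ for all }j\},\qquad a\in(0,\infty)^n,
\]
is finite, since $\phi$ is bounded and $\nu=\mu$ is admissible. It is concave, since the $h_j$ are convex. It therefore has a supporting hyperplane at $b=(b_1,\dots,b_n)$: for some $\lambda\in\mathbb{R}^n$ and all $a$,
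\[
v(a)\le J^*(\phi)+\sum_j\lambda_j(a_j-b_j).
\]
As $v$ is nondecreasing in each variable, all $\lambda_j$ are nonnegative. Let $\m\in\Delta$ correspond to $\lambda$. Taking $a_j=h_j(G_{\m})+\varepsilon$ and letting $\varepsilon\downarrow0$, we obtain
\[
\Gibbs(\phi,G_{\m})+\sum_j\lambda_j\big(b_j-h_j(G_{\m})\big)\le J^*(\phi).
\]
By (\ref{identity}) with $\nu=G_{\m}$, the left hand side equals $\Parisi(\m,\phi)$.
\end{proof}

Both theorems are now proved. The same identity also recovers the description of the optimizers in \cite[Proposition 3.6]{BK}.

\begin{proposition}\label{Pr_unique}
The functional $\Gibbs(\phi,\cdot)$ has exactly one maximizer $\nu$ in $\cR$, and $\Parisi(\cdot,\phi)$ has exactly one minimizer $\m$ in $\Delta$. They are related by $\nu=G_{\m}$.
\end{proposition}

\begin{proof}
A maximizer exists, as $\Gibbs(\phi,\cdot)$ is upper semicontinuous and $\cR$ is compact. For any maximizer $\nu$ and any minimizer $\m$, the left hand side of (\ref{identity}) vanishes, and hence so does each term on the right. So $\nu=G_{\m}$, which shows that $\nu$ is unique, and $h_j(\nu)=b_j$ whenever $m_j<m_{j+1}$.

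Suppose that $\m\ne\m'$ are minimizers. Let $k$ be the last index at which they differ, say $m_k<m'_k$. Then $m_k<m'_{k+1}=m_{k+1}$, so with $h_0=b_0=0$,
\begin{equation}\label{gap}
h_k(\nu)=b_k>b_{k-1}\ge h_{k-1}(\nu).
\end{equation}
The function $\phi_k$ is the same for $\m$ and $\m'$. Since $G_{\m}=G_{\m'}$, formula (\ref{density}) gives
\[
u\df m_k(\phi_k-\phi_{k-1})=m'_k(\phi_k-\phi'_{k-1})\qquad\mu\text{-a.e.},
\]
where $\phi'_{k-1}$ is computed from $\m'$. Thus $(1/m_k-1/m'_k)\,u=\phi'_{k-1}-\phi_{k-1}$ a.e., and the right hand side does not depend on $x_k$. Together with $\int\e^u\mu_k(dx_k)=1$, this forces $u=0$ a.e. Then $h_k(\nu)=h_{k-1}(\nu)$ by (\ref{density}), which contradicts (\ref{gap}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} E. Bolthausen and N. Kistler, \emph{A quenched large deviation principle and a Parisi formula for a perceptron version of the GREM}, in: Probability in Complex Physical Systems, Springer (2012). Numbering as in arXiv:1011.5686.

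\bibitem{Cuff} P. Cuff, \emph{Distributed channel synthesis}, IEEE Trans. Inform. Theory \textbf{59} (2013), 7071--7096.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer (1998).

\bibitem{Derrida} B. Derrida, \emph{A generalization of the random energy model which includes correlations between energies}, J. Physique Lett. \textbf{46} (1985), 401--407.

\bibitem{Guerra} F. Guerra, \emph{Broken replica symmetry bounds in the mean field spin glass model}, Comm. Math. Phys. \textbf{233} (2003), 1--12.

\bibitem{HV} T. S. Han and S. Verd\'u, \emph{Approximation theory of output statistics}, IEEE Trans. Inform. Theory \textbf{39} (1993), 752--772.

\bibitem{KS} N. Kistler and G. Sebastiani, \emph{On a nonhierarchical generalization of the Perceptron GREM}, arXiv:2106.07279.

\bibitem{Lyons} R. Lyons, \emph{A simple path to Biggins' martingale convergence for branching random walk}, in: Classical and Modern Branching Processes, IMA Vol. Math. Appl. \textbf{84}, Springer (1997), 217--221.

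\bibitem{SS} G. Sebastiani and M. A. Schmidt, \emph{On the GREM approximation of TAP free energies}, arXiv:2401.13507.

\bibitem{Talagrand} M. Talagrand, \emph{The Parisi formula}, Ann. of Math. \textbf{163} (2006), 221--263.

\bibitem{Wyner} A. D. Wyner, \emph{The common information of two dependent random variables}, IEEE Trans. Inform. Theory \textbf{21} (1975), 163--179.

\end{thebibliography}

\end{document}
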